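\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
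\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\rp}{\mathrm p}
\newcommand{\rs}{\mathrm s}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{\Large\bfseries A Two-Sided Resolvent Law and Radiative Widths of Every Order\\
for High-Contrast Elastic Resonator Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ elastic inclusions in $\R^3$ with stiffness and density
contrast $\delta^{-1}$. On every bounded frequency interval, the weighted norm
of the limiting resolvent is determined up to constants by the free resolvent
and the distance to the nearest resonance. No cutoff is used, and the constants
are independent of $\delta\in(0,1]$ and of the gaps between the inclusions. For
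a fixed cluster, the singular part at low frequency is diagonalized exactly by
$6N$ modes that do not depend on $\delta$. Without any simplicity or
nondegeneracy hypothesis, each subwavelength pole is therefore a convergent
power series in $\delta^{1/2}$, with width comparable to $\delta^{\ell+1}$ for
an integer $\ell\ge0$. At most $3(\ell+1)^2$ poles of order $\ell$ can overlap.
A single inclusion has only the orders $0$ and $1$, whereas every order occurs
for each $N\ge2$. Two equal balls already have a pole of width $\delta^3$.
\end{abstract}

\section{Introduction}

\subsection{The uniform absorption problem}

A cluster of $N$ stiff and heavy inclusions has $6N$ resonances with real part
of order $\delta^{1/2}$. They arise from the rigid motions of its components
and approach the threshold of the continuous spectrum as $\delta\downarrow0$.
The problem is to describe the resolvent on the real axis uniformly in this
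limit.

Gao \cite{Gao} proved a pole-subtracted limiting absorption principle for the
cutoff resolvent of a fixed cluster, in the window
$\omega\asymp\delta^{1/2}$. He compared its norm with that of the inverse of a
$6N\times6N$ effective matrix, determined the widths of order $\delta$, and
obtained widths of order $\delta^2$ under simplicity and positivity conditions.
Two situations are expressly left open in \cite{Gao}: modes that radiate at
neither of these orders, and closing gaps. We treat both, and we also remove the
cutoff and the window.

\subsection{Standing assumptions and main conclusions}

\begin{assumption}\label{ass}
The sets $D_1,\dots,D_N\subset\R^3$ are bounded connected Lipschitz domains
with disjoint closures. With $D=\bigcup D_j$, the exterior
$\Omega=\R^3\setminus\overline D$ is connected. The background has constant
density $\rho_0>0$ and tensor $C_0e=2\mu_0e+\lambda_0(\operatorname{tr}e)I$,
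where $\mu_0>0$ and $3\lambda_0+2\mu_0>0$. On each $D_j$, the density $\rho_D$
is a positive constant and $C_D$ is a constant real symmetric positive definite
map on symmetric matrices, possibly anisotropic. For $0<\delta\le1$,
\[
 (C_\delta,\rho_\delta)=\delta^{-1}(C_D,\rho_D)\ \text{ in }D,\qquad
 (C_\delta,\rho_\delta)=(C_0,\rho_0)\ \text{ in }\Omega .
\]
\end{assumption}

A \emph{placement} is a cluster satisfying Assumption~\ref{ass} that is obtained
by moving each $D_j$, together with its material, by a Euclidean motion.

Let $e(u)$ be the symmetric gradient. Let $\mathcal L_\delta$ be the
self-adjoint operator in $L^2(\rho_\delta\,dx)$ associated with the form
$\int C_\delta e(u):\overline{e(u)}$ on $H^1(\R^3)$. Put
$R_\delta(z)=(\mathcal L_\delta-z)^{-1}$ and
$R_\delta^\pm(\omega)=R_\delta((\omega\pm\ii0)^2)$. The same objects for the
background are $R_0$ and $R_0^\pm$. The set $\Res_\delta$ of resonances consists
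of the poles of the continuation of
$\zeta\mapsto R_\delta(\zeta^2):L^2_{\rm comp}\to L^2_{\rm loc}$ from
$\im\zeta>0$. With $L^2_s=\langle x\rangle^{-s}L^2$ and
$H^1_{s}=\langle x\rangle^{-s}H^1$, set
\begin{gather*}
 \fn_\delta(\omega)=\norm{\rho_\delta^{1/2}R_\delta^\pm(\omega)\rho_\delta^{-1/2}}_{L^2_s\to L^2_{-s}},
 \qquad
 \fn_0(\omega)=\norm{R_0^\pm(\omega)}_{L^2_s\to L^2_{-s}},\\
 d_\delta(\omega)=\min\{1,\dist(\omega,\Res_\delta)\}.
\end{gather*}
Thus $\fn_\delta$ is the weighted norm in the Hilbert space of
$\mathcal L_\delta$. The two signs give complex conjugate operators, so the
choice of sign does not matter.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and fix $s>1/2$ and $\omega_*>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $0<\delta\le1$ and $0<\omega\le\omega_*$,
\begin{equation}\label{eq:law}
 \fn_\delta(\omega)\asymp\fn_0(\omega)+
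 \frac1{d_\delta(\omega)\,(\omega+d_\delta(\omega))}.
\end{equation}
The same constants serve for all placements in a given ball, however small the
gaps. For a fixed cluster, one also has
$\norm{R^\pm_\delta(\omega)}_{L^2_s\to H^1_{-s}}\asymp\fn_\delta(\omega)$.

\item For a fixed cluster there are $r_0>0$, holomorphic functions
$\lambda_j(\zeta)$ and fields $\Phi_j(\zeta)\in H^1_{-s}$, $1\le j\le6N$, all
independent of $\delta$, such that
\begin{equation}\label{eq:modal}
 R_\delta(\zeta^2)f=R_0(\zeta^2)f+
 \sum_{j=1}^{6N}
 \frac{\delta\int\rho_\delta\,\Phi_j(\zeta)\cdot f\,dx}{\delta\lambda_j(\zeta)-\zeta^2}\,
 \Phi_j(\zeta)+\mathcal R_{\delta,\rm reg}(\zeta)f
\end{equation}
for $0<\delta\le1$, $0<|\zeta|\le r_0$ and $\im\zeta\ge0$. The fields $\Phi_j$
and the operators $\mathcal R_{\delta,\rm reg}:L^2_s\to H^1_{-s}$ are uniformly
bounded on this set. The numbers $\lambda_j(0)>0$ are the eigenvalues of the
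elastic capacitance matrix.

\item For small $\delta$, the resonances in $|\zeta|\le r_0$ are first-order
poles, located at $\zeta_j$ and $-\overline{\zeta_j}$, $1\le j\le6N$, where
\begin{equation}\label{eq:poles}
 \zeta_j(\delta)=\delta^{1/2}a_j(\delta)-\ii\,\delta^{\ell_j+1}b_j(\delta).
\end{equation}
Here $\ell_j\ge0$ is an integer, called the \emph{order} of $\zeta_j$. The
functions $a_j,b_j$ are real analytic near $0$, with
$a_j(0)=\lambda_j(0)^{1/2}$ and $b_j(0)>0$. For small $\delta$ and all
$0<\omega\le\omega_*$,
\begin{equation}\label{eq:explicit}
\begin{split}
 \norm{R^\pm_\delta(\omega)}_{L^2_s\to H^1_{-s}}\asymp\fn_0(\omega)
 &+\sum_{j=1}^{6N}\frac1{(\omega+\delta^{1/2})\bigl(|\omega-\re\zeta_j|+\delta^{\ell_j+1}\bigr)}\\
 &+\sum_{0<\nu\le\omega_*}\frac1{|\omega-\nu|+\delta},
\end{split}
\end{equation}
where $\nu^2$ runs over the traction-free eigenvalues of $(D,C_D,\rho_D)$.

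\item At most $6N-3$ of the $\zeta_j$ have order at least $1$, and at most
$6N-6$ have order at least $2$. A family of $\zeta_j$ of order $\ell$ with
mutual distances $O(\delta^{\ell+1})$ has at most $3(\ell+1)^2$ members.

\item Let $N\ge2$ and $\ell\ge0$. There is a cluster of $N$ smooth isotropic
inclusions with a pole of order exactly $\ell$. There is also one with $6N-6$
poles of order at least $\ell$.
\end{enumerate}
\end{theorem}

The free term $\fn_0(\omega)$ is bounded if $s>1$, and it is $O(\omega^{-2})$
for every $s>1/2$. Hence \eqref{eq:explicit} shows that a pole of order $\ell$
contributes a peak of height $\delta^{-\ell-3/2}$. On any window
$\omega\asymp\delta^{1/2}$ containing the points $\re\zeta_j$, the maximum of
the norm is comparable to $\delta^{-\max\ell_j-3/2}$. The peaks $\delta^{-3/2}$
and $\delta^{-5/2}$ of \cite{Gao} are the cases $\ell=0$ and $\ell=1$.

\subsection{Contributions}

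Part (i) requires no asymptotic expansion. Multiplication by a polynomial of
bounded degree makes the continued resolvent uniformly bounded near the real
axis. A finite difference then transfers the self-adjoint bound from the upper
half-plane to the real axis without loss. The geometry enters only through the
traction-free eigenvalues of the separate inclusions, which is why the gaps are
irrelevant.

Parts (ii) and (iii) rest on two facts: the reduced problem is linear in
$\delta$, and it is real symmetric at imaginary frequencies of either sign.
Rellich's theorem applies along the imaginary axis. It excludes Jordan blocks
and powers of $\delta$ other than half-integers, whatever the multiplicities.
The order $\ell_j$ is then the order of vanishing at $\omega=0$ of one analytic
far-field pattern. The examples in (v) are twisted rings, for which symmetry
suppresses the low multipoles and a capacity estimate shows that the first
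allowed multipole is present.

\subsection{Relation to earlier work}

Besides \cite{Gao}, the closest work is that of Li and Sini \cite{LS}. For one
isotropic inclusion they proved that the subwavelength widths have order exactly
$\delta$ or $\delta^2$, and that the widths near nonzero traction-free
frequencies have order $\delta$. They also obtained resolvent asymptotics in both
regimes. The case $N=1$ of the bound $6N-6$, and that of Lemma~\ref{lem:FP}, are
theirs. Part (v) shows that their dichotomy fails for every $N\ge2$. The counts
in (iv) that involve the number three are the rank-three law of \cite{Gao}. The
elimination of the exterior and the optical identity are used in \cite{Gao} as
well.

The expansions of Chen, Gao, Li and Ren \cite{CGLR} involve the degrees of
Weierstrass polynomials at multiple eigenvalues. In acoustics, Feppon and Ammari
\cite{FA} obtained modal decompositions for simple capacitance eigenvalues, and
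Li and Sini \cite{LSbubble} proved uniform resolvent estimates for one bubble.
Resonant frequencies of close-to-touching elastic pairs are studied in two
dimensions in \cite{LXY}.

Several tools come from elsewhere. Combining the self-adjoint bound with an
a priori bound on the continuation is the idea of Tang and Zworski \cite{TZ}.
The upper bound in \eqref{eq:law} is an analogue of the inequality of Davies and
Simon \cite{DS} for contraction matrices. Modes that have a material parameter
as their eigenvalue are classical in physics \cite{BS}. Identity
\eqref{eq:BS} below is a relation of Bell--Steinberger type \cite{Bell}.

\subsection{Organization and notation}

Section~\ref{sec:model} reduces the problem to a bounded set.
Section~\ref{sec:law} proves (i), Section~\ref{sec:diag} proves (ii),
Section~\ref{sec:rad} proves (iii) and (iv), and Section~\ref{sec:ex} proves
(v).

Fields take values in $\C^3$. Dual pairings $\pair\cdot\cdot$ are
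\emph{bilinear}, and a prime denotes the dual space or the transpose. A bounded
bilinear form on $V$ is identified with an operator $V\to V'$. An operator is
\emph{real} if it commutes with complex conjugation. The Hermitian inner
product of $L^2(\mathbb S^2)$ is $(\cdot,\cdot)$.

\section{The Transmission Model and Reduction to a Bounded Set}\label{sec:model}

\subsection{The free resolvent and the far-field map}

Let $L_\delta(\zeta)=-\nabla\cdot C_\delta e(\cdot)-\zeta^2\rho_\delta$, and let
$L_0(\zeta)$ be the same operator for the background. For $\im\zeta>0$ these
have inverses $E_\delta(\zeta),E_0(\zeta):H^{-1}\to H^1$, and
$R_\delta(\zeta^2)=E_\delta(\zeta)\rho_\delta$. Put
\[
 m_\rp=\lambda_0+2\mu_0,\quad m_\rs=\mu_0,\quad
 \kappa_\alpha=(\rho_0/m_\alpha)^{1/2},\quad
 \Pi_\rp(\theta)=\theta\theta^{\mathsf T},\quad\Pi_\rs=I-\Pi_\rp ,
\]
where $\alpha\in\{\rp,\rs\}$ and $\theta\in\mathbb S^2$. The symbol of
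$L_0(\zeta)$ is the matrix polynomial
\[
 L_0(\zeta;\xi)=\sum_\alpha m_\alpha(|\xi|^2-\kappa_\alpha^2\zeta^2)\Pi_\alpha(\xi/|\xi|).
\]
The operator $E_0(\zeta)$ is convolution with the Kupradze tensor
$\mathbf G^\zeta$. In Stokes' form, with $\hat x=x/|x|$, it reads
\begin{equation}\label{eq:stokes}
 4\pi\rho_0|x|\,\mathbf G^\zeta(x)=
 \sum_\alpha\kappa_\alpha^2e^{\ii\zeta\kappa_\alpha|x|}\Pi_\alpha(\hat x)
 +(3\Pi_\rp(\hat x)-I)\int_{\kappa_\rp}^{\kappa_\rs}te^{\ii\zeta t|x|}\,dt .
\end{equation}
We use the free limiting absorption principle \cite{Barcelo}: for $\omega>0$
and $s>1/2$, the limits $R_0^\pm(\omega)$ exist in the norm of
$\mathcal B(L^2_s,H^1_{-s})$. For $0<\omega\le\omega_*$, testing on
$L_0(\omega)v$ with a fixed $v\in C_c^\infty$ gives $\fn_0\ge c$. Interior
elliptic estimates then give
$\norm{R_0^\pm(\omega)}_{L^2_s\to H^1_{-s}}\asymp\fn_0(\omega)$. The two upper
bounds on $\fn_0$ quoted after Theorem~\ref{thm:main} follow from
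$|\mathbf G^\omega(x)|\le C/|x|$ and from scaling, respectively.

For a continuous $Q:\R^3\to\C^3$ and a compactly supported distribution $g$ with
Fourier transform $\widehat g(\xi)=\pair g{e^{-\ii x\cdot\xi}}$, define
\begin{equation}\label{eq:M}
 \cM Q(\theta)=\sum_\alpha\frac{\rho_0^{1/4}}{4\pi m_\alpha^{3/4}}\,
 \Pi_\alpha(\theta)Q(\kappa_\alpha\theta),\qquad
 \cF(\omega)g=\cM[\widehat g(\omega\,\cdot)]\in L^2(\mathbb S^2).
\end{equation}

\begin{lemma}\label{lem:free}
Let $\chi\in C_c^\infty(\R^3;\R)$ and $s>1/2$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The family $\chi E_0(\zeta)\chi:H^{-1}\to H^1$ is entire and symmetric,
and its complex conjugate is its value at $-\bar\zeta$. Any two values differ by
a compact operator.
\item The family $E_0(\zeta)\chi:H^{-1}\to H^1_{-s}$ is norm continuous on
$\im\zeta\ge0$.
\item If $\omega>0$ and $g\in H^{-1}$ has compact support, then
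$\im\pair{\bar g}{E_0(\omega)g}=\omega\norm{\cF(\omega)g}^2$. If this number is
zero, then $E_0(\omega)g$ vanishes on the unbounded component of
$\R^3\setminus\operatorname{supp}g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convolution with $\mathbf G^0$ has order $-2$. By \eqref{eq:stokes},
$\mathbf G^\zeta-\mathbf G^0$ is entire with values in $W^{2,1}_{\rm loc}$.
Localized convolution with a $W^{2,1}$ kernel is a norm limit of smoothing
operators from $H^{-1}$ to $H^1$. This proves (a).

For $|x|\ge1$, each derivative of $\mathbf G^\zeta$ is $O(|x|^{-1})$, locally
uniformly in $\im\zeta\ge0$. Dominated convergence gives (b).

The imaginary part of $L_0(\omega+\ii0;\xi)^{-1}$ is the sum over $\alpha$ of
$\pi(2m_\alpha\kappa_\alpha\omega)^{-1}\Pi_\alpha$ times surface measure on
$|\xi|=\kappa_\alpha\omega$. Plancherel's formula gives the identity in (c). The
two terms of $\cF(\omega)g$ are pointwise orthogonal, and they are nonzero
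multiples of the pressure and shear far fields of $E_0(\omega)g$. The last
assertion is therefore Rellich's lemma for the Navier system \cite{Kupradze}.
\end{proof}

\subsection{Exact reduction}

Let $U$ be either $D$ or a fixed open ball $B\supset\overline D$. Put
$V=H^1(U)$, let $r$ be restriction to $U$, and set
\[
 G(\zeta)=rE_0(\zeta)r':V'\to V .
\]

\begin{lemma}\label{lem:G}
The operator $G(\zeta)$ is invertible for $\im\zeta\ge0$.
\end{lemma}

\begin{proof}
Since $U$ is an extension domain, $\norm{r'g}_{H^{-1}}\ge c\norm g_{V'}$. Also
$L_0(0;\xi)^{-1}\ge c\langle\xi\rangle^{-2}$. Thus $G(0)$ is coercive, and every
$G(\zeta)$ is Fredholm of index zero.

Let $G(\zeta)g=0$ and $u=E_0(\zeta)r'g$, so that $u=0$ on $U$. If $\im\zeta>0$,
then $\pair{L_0(\zeta)u}{\bar u}=0$, which forces $u=0$. If $\zeta>0$,
Lemma~\ref{lem:free}(c) gives $u=0$ outside $\overline U$. In both cases
$r'g=L_0(\zeta)u=0$. Negative $\zeta$ follow by conjugation.
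\end{proof}

Wherever $G(\zeta)$ is invertible, define
\[
 \cT=E_0r'G^{-1},\qquad \cT'=G^{-1}rE_0,\qquad E_U=E_0-\cT G\cT' .
\]
Then $r\cT=I$, $\cT'r'=I$, $rE_U=0$ and $E_Ur'=0$. Thus $\cT$ is the outgoing
extension and $E_U$ is the exterior Dirichlet solution operator. By
Lemma~\ref{lem:free}(b), the maps
\begin{equation}\label{eq:Tbounds}
 \cT:V\to H^1_{-s},\qquad \cT':L^2_s\to V',\qquad E_U-E_0:L^2_s\to H^1_{-s}
\end{equation}
are norm continuous on $\im\zeta\ge0$, including at $\zeta=0$.

Let
$\fq_\delta(\zeta)(u,v)=\int_U(C_\delta e(u):e(v)-\zeta^2\rho_\delta u\cdot v)$,
let $\fq_0$ be its background version, and put
\[
 \fb(\zeta)=G(\zeta)^{-1}-\fq_0(\zeta),\qquad
 \cA(\zeta)=\fq_\delta(\zeta)+\fb(\zeta).
\]
These forms are symmetric, and real on the imaginary axis. The difference
$\fb(\zeta)-\fb(0)$ is compact. Since $L_0\cT=r'G^{-1}$, for $t\ge0$ we have
\begin{equation}\label{eq:energy}
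 G(\ii t)^{-1}(u,\bar u)=\int_{\R^3}
 \bigl(C_0e(\cT u):\overline{e(\cT u)}+t^2\rho_0|\cT u|^2\bigr).
\end{equation}
This is the least such energy among all extensions of $u$, taken in $\dot H^1$
when $t=0$. In particular, $\fb(\ii t)\ge0$. Because $C_\delta\ge cC_0$,
\begin{equation}\label{eq:static}
 \cA(0)(u,\bar u)\ge c\,G(0)^{-1}(u,\bar u)\ge c'\norm u_V^2 .
\end{equation}
Polarizing Lemma~\ref{lem:free}(c) gives, for $\omega>0$,
\begin{equation}\label{eq:optical}
 \fb(\omega)(u,\bar v)-\overline{\fb(\omega)(v,\bar u)}
 =-2\ii\omega\bigl(\cF(\omega)r'G^{-1}u,\ \cF(\omega)r'G^{-1}v\bigr).
\end{equation}

We need one elementary uniqueness fact:
\begin{equation}\label{eq:ucp}
 \text{if $U=D$, $\omega\in\R$, $u\in H^1_0(D)$ and $\fq_\delta(\omega)u=0$ in $V'$, then $u=0$.}
\end{equation}
Indeed, the zero extension of $u|_{D_j}$ solves a constant-coefficient elliptic
system in $\R^3$. Its Fourier transform is entire and vanishes for large real
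$\xi$.

\begin{proposition}\label{prop:red}
For $\im\zeta\ge0$, the operator $\cA(\zeta)$ is invertible, and
\begin{equation}\label{eq:krein}
 E_\delta=E_U+\cT\cA^{-1}\cT',\qquad rE_\delta r'=\cA^{-1}.
\end{equation}
Wherever $G$ is invertible, the resonances are exactly the points at which $\cA$
has a nontrivial kernel. The limits $R^\pm_\delta(\omega)$ exist in
$\mathcal B(L^2_s,H^1_{-s})$ for all $\omega>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:static} and compactness, $\cA(\zeta)$ is Fredholm of index zero.
From $L_\delta=L_0+r'(\fq_\delta-\fq_0)r$ we obtain
\[
 L_\delta\cT=r'\cA,\qquad L_\delta E_U=I-r'\cT' .
\]
For $\im\zeta>0$, the first identity shows that $\cA$ is injective, and the two
together give \eqref{eq:krein}. The analytic Fredholm theorem, applied to $G$
and to $G\cA=I+G(\fq_\delta-\fq_0)$, continues \eqref{eq:krein} meromorphically
between cutoffs. As $L^2(U)$ is dense in $V'$, the two formulas in
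\eqref{eq:krein} identify the resonances.

To exclude real resonances we may take $U=D$. The point $0$ is excluded by
\eqref{eq:static}. If $\omega>0$ and $\cA(\omega)u=0$, then \eqref{eq:optical}
and Lemma~\ref{lem:free}(c) give $\cT u=0$ in $\Omega$. Hence $u\in H^1_0(D)$.
The equation $L_\delta\cT u=0$ becomes $\fq_\delta(\omega)u=0$, so $u=0$ by
\eqref{eq:ucp}. Negative $\omega$ follow by conjugation. The last assertion
follows from \eqref{eq:Tbounds} and the free limiting absorption principle.
\end{proof}

\section{The Two-Sided Resolvent Law}\label{sec:law}

We treat $U=B$ and $U=D$ together. For $U=B$, the objects $G$, $\cT$ and $\fb$
do not depend on the cluster, and every constant in this section is independent
of the placement. For $U=D$, the constants may depend on the cluster. They never
depend on $\delta\in(0,1]$.

Let $X$ and $Y$ denote $V$ and $L^2(U)$ with the norms
\[
 \norm u_Y^2=\int_U\rho_\delta|u|^2,\qquad
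 \norm u_X^2=\int_UC_\delta e(u):\overline{e(u)}+\norm u_Y^2 .
\]
Korn's inequality on $U$ gives $\norm u_V\le C\norm u_X$. Norms of $\cA^{-1}$
are taken from $X'$ to $X$ unless stated otherwise. Put
\[
 \cO_t=\{\,|\re\zeta|<\omega_*+t\eta,\ -t\eta<\im\zeta<1+t\eta\,\},
\]
where $\eta\in(0,1]$ is so small that $G$ is invertible on $\overline{\cO_4}$.
On this set $\cA(\zeta):X\to X'$ is uniformly bounded.

\subsection{A uniform bound after removing the poles}

\begin{lemma}\label{lem:poly}
There are uniform constants $n\ge1$ and $C$, and a monic polynomial $p$ of
degree at most $n$ whose roots are resonances, such that
$\norm{p(\zeta)\cA(\zeta)^{-1}}\le C$ on $\cO_2$.
\end{lemma}

\begin{proof}
Since $\fb(\ii)\ge0$, we have $\norm{\cA(\ii)^{-1}}\le1$. Write
$\cA(\zeta)=\cA(\ii)(I-K(\zeta))$, where
\[
 K(\zeta)=\cA(\ii)^{-1}\bigl[(1+\zeta^2)\rho_\delta+\fb(\ii)-\fb(\zeta)\bigr].
\]
Let $\eps>0$. Suppose that $u|_D$ is $\rho_D$-orthogonal to the traction-free
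eigenfunctions of $D$ with eigenvalue at most $\eps^{-2}$. Then
\[
 \delta^{-1}\int_D\rho_D|u|^2\le\eps^2\delta^{-1}\int_DC_De(u):\overline{e(u)}
 \le\eps^2\norm u_X^2 .
\]
The number of these conditions depends on neither $\delta$ nor the placement.
The embedding $V\subset L^2(U)$ is compact, and the operators
$\fb(\ii)-\fb(\zeta)$, $\zeta\in\overline{\cO_4}$, form a norm-compact set of
compact operators. Finitely many further linear conditions, depending only on
$U$ and the background, therefore ensure
\[
 \norm u_{L^2(U)}+\norm{(\fb(\ii)-\fb(\zeta))u}_{V'}\le\eps\norm u_V
 \qquad(\zeta\in\overline{\cO_4}).
\]
Taking $\eps$ small, we obtain an orthogonal projection $P$ in $X$, of uniformly
bounded rank, with $\norm{K(\zeta)(I-P)}\le\frac12$ on $\overline{\cO_4}$.

Set $J=(I-K(I-P))^{-1}KP$. This family is holomorphic and uniformly bounded, and
\[
 I-K=(I-K(I-P))(I-J),\qquad (I-J)^{-1}=I+J(I-PJ)^{-1}P ,
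\]
where $I-PJ$ acts on $PX$. Let $\Delta=\det(I-PJ)$. Its zeros are the resonances
in $\cO_4$. Moreover $|\Delta|\le C$ and $\Delta(\ii)=1$, and Cramer's rule
gives $\norm{\Delta\,\cA^{-1}}\le C$.

Jensen's formula, after a conformal map of $\cO_4$ onto a disk, bounds the
number of zeros of $\Delta$ in $\cO_3$ by a uniform $n$. Let $p$ be the monic
polynomial with these zeros. Since $|p|\ge c$ on $\partial\cO_4$, the maximum
principle gives $|\Delta/p|\le C$. The function $\Delta/p$ has no zero in
$\cO_3$ and has modulus at least $c$ at $\ii$. Harnack's inequality for
$\log(C/|\Delta/p|)$ gives $|\Delta/p|\ge c$ on $\cO_2$, and the claim follows.
\end{proof}

\subsection{Estimates on the real axis}

\begin{proposition}\label{prop:A}
For $0<\omega\le\omega_*$ and $d=\min\{\eta,\dist(\omega,\Res_\delta)\}$,
\[
 \norm{\cA(\omega)^{-1}}\asymp\frac1{d\,(\omega+d)} .
\]
\end{proposition}

\begin{proof}
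Restriction is a contraction from the form domain of $\mathcal L_\delta$ to $X$.
By \eqref{eq:krein} and the spectral theorem, for $\zeta\in\cO_4$ with
$\im\zeta>0$,
\begin{equation}\label{eq:sa}
 \norm{\cA(\zeta)^{-1}}\le\sup_{t\ge0}\frac{1+t}{|t-\zeta^2|}
 \le\frac C{|\zeta|\im\zeta}.
\end{equation}
Here we used
$|\sqrt t-\zeta|\,|\sqrt t+\zeta|\ge|\zeta|\im\zeta$.

Let $F=p\cA^{-1}$ and $\xi_k=\omega+\ii kd/n$ for $0\le k\le n$. By
Lemma~\ref{lem:poly} and Cauchy's estimate, $F^{(n)}$ is uniformly bounded on
$\overline{\cO_1}$. Hence
\[
 \Bigl\|\sum_{k=0}^n(-1)^k\binom nkF(\xi_k)\Bigr\|\le Cd^n .
\]
Every root of $p$ is at distance at least $d$ from $\omega$. Therefore
$d^n\le|p(\omega)|$ and $|p(\xi_k)|\le2^n|p(\omega)|$. Solve for $F(\xi_0)$,
divide by $p(\omega)$, and use \eqref{eq:sa}:
\[
 \norm{\cA(\omega)^{-1}}\le C+C\max_{1\le k\le n}\norm{\cA(\xi_k)^{-1}}
 \le\frac C{d\,(\omega+d)} .
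\]

If $d=\eta$, the lower bound follows from $\norm{\cA(\omega)}\le C$. Otherwise,
choose a resonance $\zeta$ with $|\zeta-\omega|=d$ and a vector $u$ with
$\cA(\zeta)u=0$ and $\norm u_X=1$. By \eqref{eq:static},
\[
 c\norm u_V^2\le(\cA(0)-\cA(\zeta))(u,\bar u)\le|\zeta|^2+C|\zeta|\norm u_V^2 .
\]
This gives $\norm u_V\le C|\zeta|$ when $|\zeta|$ is small. The same bound is
trivial when $|\zeta|\ge c$. Consequently
\[
 \cA(\omega)u=(\zeta^2-\omega^2)\rho_\delta u+(\fb(\omega)-\fb(\zeta))u
\]
has norm at most $Cd(\omega+|\zeta|)$ in $X'$. Since $|\zeta|\le\omega+d$, the
lower bound follows.
\end{proof}

\subsection{Weighted norms and pole subtraction}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Put $M=\norm{\cA(\omega)^{-1}}\ge c$. Since $E_U$ vanishes on $U$ from both
sides, \eqref{eq:krein} gives
\begin{equation}\label{eq:natural}
 \rho_\delta^{1/2}R_\delta\,\rho_\delta^{-1/2}
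 =\rho_0E_U+\rho_\delta^{1/2}\cT\cA^{-1}\cT'\rho_\delta^{1/2}.
\end{equation}
The map $\rho_\delta^{1/2}\cT:X\to L^2_{-s}$ and its transpose are uniformly
bounded. With \eqref{eq:Tbounds}, this gives $|\fn_\delta-\fn_0|\le CM$.

We next show that $M\le C\fn_\delta$. By compactness,
\[
 |(\fb(\omega)-\fb(0))(u,\bar u)|\le\eps\norm u_V^2+C_\eps\norm u_{L^2(U)}^2 .
\]
Together with $\fb(0)\ge0$, this yields the G\aa rding estimate
$\norm u_X\le C(\norm{\cA(\omega)u}_{X'}+\norm u_Y)$. Applying it twice, and
using the symmetry of $\cA$, we get
\[
 M\le C\bigl(1+\norm{\cA^{-1}}_{X'\to Y}\bigr)
 =C\bigl(1+\norm{\cA^{-1}}_{Y'\to X}\bigr)
 \le C'\bigl(1+\norm{\cA^{-1}}_{Y'\to Y}\bigr).
\]
The last norm is that of the compression of \eqref{eq:natural} to $L^2(U)$, so
it is at most $C\fn_\delta$. Also $\fn_\delta\ge c$, because
$E_\delta(\omega)L_0(\omega)v=v$ for a fixed $v\in C_c^\infty$ supported outside
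$\overline U$. Thus $M\le C\fn_\delta$, and $\fn_\delta\asymp\fn_0+M$.
Proposition~\ref{prop:A} with $U=B$ proves \eqref{eq:law} for all placements.

For the final assertion take $U=D$. Then
$\norm u_X\asymp\delta^{-1/2}\norm u_V$, so
$\norm{\cA^{-1}}_{V'\to V}\asymp\delta M$. Since $\rho_\delta\le C/\delta$, the
formula
\begin{equation}\label{eq:plain}
 R_\delta=\rho_0E_D+\cT\cA^{-1}\cT'\rho_\delta
\end{equation}
shows that $R_\delta-R_0$ has norm at most $CM$ from $L^2_s$ to $H^1_{-s}$. The
compressions of \eqref{eq:natural} and \eqref{eq:plain} to $L^2(D)$ have
comparable norms, because $\delta\rho_\delta=\rho_D$ on $D$. The preceding
argument now gives $\norm{R_\delta^+(\omega)}_{L^2_s\to H^1_{-s}}\asymp\fn_0+M$.
\end{proof}

Lemma~\ref{lem:poly} also gives a pole-subtracted principle that survives
closing gaps.

\begin{corollary}\label{cor:gap}
Let $U=B$. There is a finite-rank rational function $\mathcal S(\zeta)$, the sum
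of the principal parts of $\cA^{-1}$ at no more than $n$ resonances, such that
\[
 \rho_\delta^{1/2}R_\delta(\zeta^2)\rho_\delta^{-1/2}-R_0(\zeta^2)
 -\rho_\delta^{1/2}\cT(\zeta)\mathcal S(\zeta)\cT'(\zeta)\rho_\delta^{1/2}
\]
is bounded from $L^2_s$ to $L^2_{-s}$ for $\zeta\in\cO_1\setminus\{0\}$ with
$\im\zeta\ge0$, uniformly in $\zeta$, in $\delta\in(0,1]$ and in the placement.
\end{corollary}

\begin{proof}
As $\deg p\le n$, there is $t\in[\frac54,\frac74]$ such that $\partial\cO_t$ is
at distance at least $c$ from the roots of $p$. Then $\norm{\cA^{-1}}\le C$ on
$\partial\cO_t$. Let $\mathcal S$ be the sum of the principal parts in $\cO_t$.
The difference $\cA^{-1}-\mathcal S$ is the Cauchy integral of $\cA^{-1}$ over
$\partial\cO_t$, so it is uniformly bounded on $\cO_1$. Insert this into
\eqref{eq:natural}.
\end{proof}

\section{Exact Diagonalization of the Rigid Channel}\label{sec:diag}

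From now on the cluster is fixed and $U=D$. Put
$\fm(u,v)=\int_D\rho_Du\cdot v$ and
\[
 A_0(\zeta)(u,v)=\int_DC_De(u):e(v)-\zeta^2\fm(u,v),\qquad
 A_\delta=A_0+\delta\fb=\delta\cA .
\]
The kernel $\cN$ of $A_0(0)$ consists of the fields that are rigid on each
component, so $\dim\cN=6N$. The elastic capacitance matrix represents
$\fb(0)|_\cN$ in an $\fm$-orthonormal basis.

We use Rellich's theorem \cite[Ch.~II, \S6]{Kato}: a real symmetric matrix that
depends analytically on one real parameter is locally diagonalized by a real
orthogonal matrix that depends analytically on that parameter.

\begin{theorem}\label{thm:diag}
There are $r_0>0$ and functions $\lambda_j(\zeta)\in\C\setminus\{0\}$ and
$\phi_j(\zeta)\in V$, $1\le j\le6N$, with the following properties. They are
holomorphic near $|\zeta|\le r_0$, real on the imaginary axis, and independent
of $\delta$. They satisfy
\begin{equation}\label{eq:eigen}
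 \lambda_jA_0\phi_j=-\zeta^2\fb\phi_j,\qquad
 \fb(\phi_j,\phi_k)=\lambda_jI_{jk}.
\end{equation}
The $\phi_j(0)$ form an $\fm$-orthonormal basis of $\cN$, one has
$\lambda_j(0)>0$, and
\begin{equation}\label{eq:cap}
 \fb(0)(\phi_j(0),v)=\lambda_j(0)\,\fm(\phi_j(0),v)\qquad(v\in\cN).
\end{equation}
For $0<\delta\le1$ and $|\zeta|\le r_0$,
\begin{equation}\label{eq:Ainv}
 A_\delta(\zeta)^{-1}=\sum_{j=1}^{6N}
 \frac{\pair{\,\cdot\,}{\phi_j(\zeta)}\,\phi_j(\zeta)}{\delta\lambda_j(\zeta)-\zeta^2}
 +W_\delta(\zeta),
\end{equation}
where $W_\delta:V'\to V$ is holomorphic and uniformly bounded.
\end{theorem}

\begin{proof}
By \eqref{eq:static}, $A_1(0)$ is coercive. Hence $S=A_1^{-1}A_0$ is holomorphic
near $\zeta=0$, and
\[
 A_\delta=A_1\bigl((1-\delta)S+\delta\bigr).
\]
The operator $S(0)$ is self-adjoint for the inner product $A_1(0)(u,\bar v)$,
and $0\le S(0)\le1$. It is Fredholm by Korn's inequality, and its kernel is
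$\cN$. Its spectrum therefore lies in $\{0\}\cup[c,1]$.

Let $P(\zeta)$ be the Riesz projection of $S(\zeta)$ for the circle of radius
$c/2$ about $0$. It is holomorphic, has rank $6N$, and is real for imaginary
$\zeta$. Like $S(\zeta)$, it is symmetric for the bilinear form $A_1(\zeta)$.
The operator $((1-\delta)S+\delta)(I-P)+P$ is self-adjoint and at least $c$ at
$\zeta=0$. It thus has a uniformly bounded inverse for $0\le\delta\le1$ and
small $\zeta$. Define
\[
 W_\delta=\bigl[((1-\delta)S+\delta)(I-P)+P\bigr]^{-1}(I-P)A_1^{-1}.
\]

Apply $P(\zeta)$ to a real $A_1(0)$-orthonormal basis of $\cN$. The
$A_1(\zeta)$-Gram matrix of the resulting vectors is symmetric and equals
$I+O(\zeta)$. Multiply the vectors by its inverse square root, defined by the
binomial series. This gives a holomorphic $A_1(\zeta)$-orthonormal basis of the
range of $P(\zeta)$, which is real for imaginary $\zeta$.

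In this basis, $S(\ii t)$ is a real symmetric matrix, analytic for real $t$ in a
two-sided neighborhood of $0$. Apply Rellich's theorem and extend the resulting
power series to complex $t$. We obtain holomorphic $\sigma_j$ and $\psi_j$, real
on the imaginary axis, with
\[
 A_0\psi_j=\sigma_jA_1\psi_j,\qquad A_1(\psi_j,\psi_k)=I_{jk},\qquad
 \sigma_j(0)=0 .
\]
It follows that
\begin{equation}\label{eq:pre}
 A_\delta^{-1}=\sum_j\frac{\pair{\,\cdot\,}{\psi_j}\,\psi_j}{(1-\delta)\sigma_j+\delta}+W_\delta .
\end{equation}

Pairing the eigenvalue equation with the real rigid field $\psi_j(0)$ gives
\[
 \sigma_j(\zeta)=-\zeta^2\fm(\psi_j(0),\psi_j(0))+O(\zeta^3).
\]
Hence
\[
 \lambda_j=-\zeta^2\,\frac{1-\sigma_j}{\sigma_j},\qquad
 \phi_j=\Bigl(\frac{\lambda_j}{1-\sigma_j}\Bigr)^{1/2}\psi_j
\]
are holomorphic near $0$, and $\lambda_j(0)>0$. Since $\fb=A_1-A_0$, they
satisfy \eqref{eq:eigen}. The identity
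\[
 (1-\delta)\sigma_j+\delta=\frac{1-\sigma_j}{\lambda_j}\,(\delta\lambda_j-\zeta^2)
\]
turns \eqref{eq:pre} into \eqref{eq:Ainv}. Finally, pair the first equation of
\eqref{eq:eigen} with $v\in\cN$, divide by $\zeta^2$, and let $\zeta\to0$. This
gives \eqref{eq:cap}, and then the second equation of \eqref{eq:eigen} gives
$\fm$-orthonormality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By \eqref{eq:eigen},
$A_\delta\phi_j=\lambda_j^{-1}(\delta\lambda_j-\zeta^2)\fb\phi_j$. Thus every
zero of a denominator in \eqref{eq:Ainv} is a resonance, and none lies in
$\im\zeta\ge0$. Insert $\cA^{-1}=\delta A_\delta^{-1}$ and \eqref{eq:Ainv} into
\eqref{eq:plain}. This gives \eqref{eq:modal} with
\[
 \Phi_j=\cT\phi_j,\qquad
 \mathcal R_{\delta,\rm reg}=\rho_0(E_D-E_0)+\cT W_\delta\cT'\,\delta\rho_\delta .
\]
The bounds follow from \eqref{eq:Tbounds} and $\delta\rho_\delta\le C$.
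\end{proof}

\section{Radiation Orders, Resonance Poles, and Line Shapes}\label{sec:rad}

\subsection{The order of a mode}

Define the source and the far field of the $j$th mode by
\[
 g_j(\omega)=r'G(\omega)^{-1}\phi_j(\omega),\qquad
 f_j(\omega)=\cF(\omega)g_j(\omega).
\]
Both are analytic at $\omega=0$. Expanding the source and the exponential gives
\begin{equation}\label{eq:multipole}
 \widehat{g_j(\omega)}(\omega\xi)=\sum_{k\ge0}\omega^kQ_{j,k}(\xi),\qquad
 f_j(\omega)=\sum_{k\ge0}\omega^k\cM Q_{j,k}.
\end{equation}
Here $Q_{j,k}$ is a polynomial field of degree at most $k$. Its homogeneous part
of degree $k$ is $\frac{(-\ii)^k}{k!}\pair{g_j(0)}{(x\cdot\xi)^k}$, taken
componentwise.

The function $f_j$ does not vanish identically. Otherwise
Lemma~\ref{lem:free}(c) would give $\cT\phi_j(\omega)=0$ in $\Omega$ for small
$\omega>0$. The nonzero rigid field $\phi_j(0)$ would then have zero trace,
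which is impossible. We may therefore define the integer $\ell_j\ge0$ by
\[
 f_j(\omega)=\omega^{\ell_j}f_j^*+O(\omega^{\ell_j+1}),\qquad
 f_j^*=\cM Q_{j,\ell_j}\ne0 .
\]

\begin{lemma}\label{lem:BS}
For small $\omega>0$,
\begin{equation}\label{eq:BS}
 \bigl(\lambda_j(\omega)-\overline{\lambda_k(\omega)}\bigr)\bigl(I_{jk}+O(\omega)\bigr)
 =-2\ii\omega\,(f_j(\omega),f_k(\omega)).
\end{equation}
In particular,
$\im\lambda_j(\omega)=-\norm{f_j^*}^2\omega^{2\ell_j+1}(1+O(\omega))$.
\end{lemma}

\begin{proof}
The matrix $n_{jk}=-\omega^{-2}A_0(\omega)(\phi_j,\overline{\phi_k})$ is
Hermitian, because $A_0(\omega)$ is real and symmetric. By \eqref{eq:eigen},
$\fb(\omega)(\phi_j,\overline{\phi_k})=\lambda_jn_{jk}$. Since $\phi_k(0)$ is
real, the second equation of \eqref{eq:eigen} shows that
$n_{jk}=I_{jk}+O(\omega)$. Now apply \eqref{eq:optical}.
\end{proof}

\subsection{Convergent pole expansions}

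\begin{theorem}\label{thm:poles}
For small $\delta$, the resonances in $|\zeta|\le r_0$ are first-order poles at
$\zeta_j$ and $-\overline{\zeta_j}$. Formula \eqref{eq:poles} holds with $a_j$
and $b_j$ real analytic, and
\[
 a_j(0)=\lambda_j(0)^{1/2},\qquad
 b_j(0)=\tfrac12\lambda_j(0)^{\ell_j}\norm{f_j^*}^2 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:Ainv}, the resonances are the roots of
$\zeta^2=\delta\lambda_j(\zeta)$. These roots are $O(\delta^{1/2})$. The map
$\zeta\mapsto\zeta\lambda_j(\zeta)^{-1/2}$ has a holomorphic inverse $Z_j$ near
$0$. So the roots are $Z_j(\pm\delta^{1/2})$, and they are simple.

Reality on the imaginary axis gives $Z_j(-\bar h)=-\overline{Z_j(h)}$. The odd
Taylor coefficients of $Z_j$ are therefore real, and the even ones are purely
imaginary. Write $\zeta_j=Z_j(\delta^{1/2})=x+\ii y$. Then
$x=\delta^{1/2}a_j(\delta)$, and $y$ is an analytic function of $\delta$.
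Taking imaginary parts in the root equation gives
\[
 2xy=\delta\im\lambda_j(x+\ii y)=\delta\im\lambda_j(x)+O(\delta|y|).
\]
By Lemma~\ref{lem:BS},
$y=-\frac12\norm{f_j^*}^2\delta x^{2\ell_j}(1+O(\delta^{1/2}))$, which
completes the proof.
\end{proof}

\subsection{The norm on a bounded frequency interval}

\begin{lemma}\label{lem:FP}
Let $\nu>0$ and $\ker A_0(\nu)\ne\{0\}$. For small $\delta$, a small fixed disk
about $\nu$ contains a resonance. Each resonance $\zeta$ in this disk satisfies
$|\zeta-\nu|\le C\delta$ and $\im\zeta\le-c\delta$.
\end{lemma}

\begin{proof}
On the disk, $\norm{A_0(\zeta)^{-1}}_{V'\to V}\le C/|\zeta-\nu|$. A Neumann
series shows that $A_\delta^{-1}$ is uniformly bounded on its boundary and that
the resonances satisfy $|\zeta-\nu|\le C\delta$. If there were no resonance, the
maximum principle would bound $A_\delta(\nu)^{-1}$ uniformly. This is
impossible, since $A_\delta(\nu)=O(\delta)$ on $\ker A_0(\nu)$.

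Let $A_\delta(\zeta)u=0$ with $\norm u_V=1$. Then $A_0(\nu)u=O(\delta)$, so
$u=\psi+O(\delta)$ for some $\psi\in\ker A_0(\nu)$. The imaginary part of
$A_\delta(\zeta)(u,\bar u)=0$ reads
\[
 \im(\zeta^2)\,\fm(u,\bar u)=\delta\im\fb(\nu)(\psi,\bar\psi)+O(\delta^2).
\]
By \eqref{eq:optical}, Lemma~\ref{lem:free}(c) and \eqref{eq:ucp}, the form
$-\im\fb(\nu)(\psi,\bar\psi)$ is positive definite on the finite-dimensional
space $\ker A_0(\nu)$. Hence $\im\zeta\le-c\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
In view of Theorem~\ref{thm:poles}, only \eqref{eq:explicit} remains. As
$\delta\downarrow0$, the resonances in $\cO_1$ accumulate only at points where
$A_0$ is not invertible. Since $\omega+|\zeta|\asymp\omega+|\omega-\zeta|$,
\[
 \frac1{d_\delta(\omega)(\omega+d_\delta(\omega))}\asymp
 1+\max_{\zeta\in\Res_\delta\cap\cO_1}\frac1{|\omega-\zeta|\,(\omega+|\zeta|)} .
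\]
The point $\zeta_j$ is closer to $\omega$ than $-\overline{\zeta_j}$. By
\eqref{eq:poles}, it contributes the $j$th term of the first sum in
\eqref{eq:explicit}. By Lemma~\ref{lem:FP}, the resonances near a frequency
$\nu\in(0,\omega_*]$ contribute $(|\omega-\nu|+\delta)^{-1}$. All the others
contribute $O(1)$, which is absorbed because $\fn_0\ge c$. Apply part (i).
\end{proof}

\subsection{Counting poles of a given order}

\begin{lemma}\label{lem:M}
The map $\cM$ preserves parity and is injective on the homogeneous polynomial
fields of each degree. The image of the polynomial fields of degree at most
$\ell$ has dimension at most $3(\ell+1)^2$.
\end{lemma}

\begin{proof}
Preservation of parity is clear from \eqref{eq:M}. If $Q$ is homogeneous and
$\cM Q=0$, then $\Pi_\alpha(\theta)Q(\theta)=0$ for both $\alpha$, so $Q=0$.

Since $\Pi_\alpha(\theta)L_0(1;\kappa_\alpha\theta)=0$, the map $\cM$
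annihilates $L_0(1;\xi)Q(\xi)$ for every polynomial field $Q$. Multiplication by
$L_0(1;\xi)$ is injective on polynomials and raises the degree by two. The
dimension of the image is therefore at most
$3\binom{\ell+3}3-3\binom{\ell+1}3=3(\ell+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
If $\ell_j\ge1$, then $Q_{j,0}=0$ by \eqref{eq:multipole} and
Lemma~\ref{lem:M}, so $g_j(0)$ annihilates constant fields. If $\ell_j\ge2$,
separating the even and odd parts also gives $Q_{j,1}=0$, so $g_j(0)$
annihilates all affine fields. For a rigid motion $v$ of $\R^3$,
\eqref{eq:cap} gives
\[
 \pair{g_j(0)}v=\fb(0)(\phi_j(0),v)=\lambda_j(0)\,\fm(\phi_j(0),v).
\]
Thus $\phi_j(0)$ is $\fm$-orthogonal to the three global translations in the
first case, and to all six global rigid motions in the second. This proves the
bounds $6N-3$ and $6N-6$.

Now let $j\ne k$, $\ell_j=\ell_k=\ell$ and $\zeta_j-\zeta_k=O(\delta^{\ell+1})$.
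The root equations give
\[
 \lambda_j(\zeta_j)-\lambda_k(\zeta_j)
 =\delta^{-1}(\zeta_j^2-\zeta_k^2)+\lambda_k(\zeta_k)-\lambda_k(\zeta_j)
 =O(\delta^{\ell+1/2}).
\]
Since $|\zeta_j|\asymp\delta^{1/2}$, the holomorphic function
$\lambda_j-\lambda_k$ vanishes at $0$ to order at least $2\ell+1$. Also
$\im\lambda_k(\omega)=O(\omega^{2\ell+1})$. The left side of \eqref{eq:BS} is
therefore $O(\omega^{2\ell+2})$, which forces $(f_j^*,f_k^*)=0$. The vectors
$f_j^*$ of the family are thus nonzero and mutually orthogonal. They lie in a
space of dimension at most $3(\ell+1)^2$ by Lemma~\ref{lem:M}.
\end{proof}

\section{Symmetric Clusters with Poles of Every Order}\label{sec:ex}

\subsection{A selection rule}

An orthogonal map $\gamma$ acts on fields by
$(\gamma u)(x)=\gamma u(\gamma^{-1}x)$. By a \emph{symmetry projection} we mean
an idempotent $\sP=\int\gamma\,dw(\gamma)$, where $w$ is a finite real measure
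on the group of orthogonal symmetries of the medium and is invariant under
inversion. We write
\[
 [u,v]=G(0)^{-1}(u,v)\qquad(u,v\in V).
\]
For real $u$, \eqref{eq:energy} says that $[u,u]$ is the least background energy
of an extension of $u$ to $\R^3$.

\begin{lemma}\label{lem:select}
Let $\sP$ be a symmetry projection that annihilates all polynomial fields of
degree less than $\ell$. Then at least $\dim\sP\cN$ of the $\zeta_j$ have order
at least $\ell$. If, in addition, $[\phi,Q]\ne0$ for some $\phi\in\sP\cN$ and
some homogeneous polynomial field $Q$ of degree $\ell$, then one of them has
order exactly $\ell$.
\end{lemma}

\begin{proof}
The real subspaces $\sP V$ and $(I-\sP)V$ are orthogonal for $A_0(\zeta)$,
$A_1(\zeta)$ and $G(\zeta)^{-1}$. The construction in Theorem~\ref{thm:diag} can
be carried out in each of them separately. This does not change the eigenvalues
of $S(\zeta)$, so it does not change the poles or their orders.

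Let $\phi_j\in\sP V$. For a polynomial field $Q'$ of degree less than $\ell$,
\[
 \pair{g_j(\omega)}{Q'}=G(\omega)^{-1}(\phi_j,\sP Q')=0
\]
for all small $\omega$. Hence $Q_{j,k}=0$ for $k<\ell$, and $Q_{j,\ell}$ is
homogeneous of degree $\ell$. By Lemma~\ref{lem:M}, $\ell_j\ge\ell$, with
equality exactly when $g_j(0)$ has a nonzero moment of degree $\ell$. These
$\phi_j(0)$ span $\sP\cN$, which gives the last assertion.
\end{proof}

Below, $(\varrho,\vartheta,x_3)$ are cylindrical coordinates, and all inclusions
are made of one isotropic material.

\subsection{Two equal balls}

\begin{proposition}\label{prop:balls}
Two equal balls with disjoint closures have a pole of order exactly $2$. Its
width is comparable to $\delta^3$, and it contributes a peak of height
$\delta^{-7/2}$.
\end{proposition}

\begin{proof}
Center the balls $D_\pm$ on the $x_3$-axis, symmetrically about $0$. Let
$\sP=\int(\det\gamma)\,\gamma\,d\gamma$, with normalized Haar measure on the
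orthogonal maps that preserve this axis. Its range consists of the fields
$v(\varrho,x_3)\,e_3\times x$ with $v$ odd in $x_3$. It contains no nonzero
polynomial field of degree less than $2$. Put $\phi=\pm e_3\times x$ on $D_\pm$
and $Q=x_3\,e_3\times x$.

The background energy of $v\,e_3\times x$ is
$\mathcal E(v)=\mu_0\int\varrho^2|\nabla v|^2$. By symmetry, the least-energy
extension of $\phi$ has the form $v_0\,e_3\times x$. Let $c>0$ be the minimum of
$x_3$ on $\overline{D_+}$. Choose a smooth compactly supported profile $v_1$,
odd in $x_3$, that equals $x_3\mp c$ on $D_\pm$.

For $t>0$, truncating $v_0+tv_1$ at $\pm1$ gives a profile equal to $\pm1$ on
$D_\pm$, and does not increase the energy. Hence
$\mathcal E(v_0)\le\mathcal E(v_0+tv_1)$. Differentiating at $t=0$ gives
$[\phi,Q-c\phi]\ge0$. Thus $[\phi,Q]\ge c[\phi,\phi]>0$, and
Lemma~\ref{lem:select} applies.
\end{proof}

\subsection{Twisted rings}

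Let $n,q\ge2$ be integers, and let $h$ be a smooth $2\pi/n$-periodic function
with $0<h\le1/(4q)$. Let $\sR$ be the rotation by $2\pi/(nq)$ about the
$x_3$-axis. Define
\begin{equation}\label{eq:rings}
 D_1=\bigl\{\,|(\varrho,x_3)-(1,0)-\tfrac12(\sin n\vartheta,\cos n\vartheta)|<h(\vartheta)\bigr\},
 \qquad D_{k+1}=\sR^kD_1\quad(0<k<q).
\end{equation}
Each $D_k$ is a smooth solid torus invariant under $\sR^q$. Every half-plane
$\vartheta=\mathrm{const}$ meets their closures in $q$ disjoint closed disks
away from the axis. The closures are therefore disjoint, and the exterior is
connected.

Label the eigenvalues of $\sR$ as $e^{2\pi\ii k/(nq)}$ with $-nq/2<k\le nq/2$.
Polynomial fields of degree at most $m$ contain only labels with $|k|\le m+1$.

\begin{proposition}\label{prop:many}
For $q=N\ge2$ and $n\ge3$, the cluster \eqref{eq:rings} has $6N-6$ poles of
order at least $n-2$.
\end{proposition}

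\begin{proof}
Let $\sP$ be the sum of the eigenprojections of $\sR$ with $|k|\ge n-1$. It is a
symmetry projection, and it annihilates the polynomial fields of degree less
than $n-2$.

On the rigid motions of each component, $\sR^q$ has the eigenvalues $1$ and
$e^{\pm2\pi\ii/n}$, each twice. The labels occurring in $\cN$ are thus congruent
to $0$ or $\pm1$ modulo $n$. They satisfy either $|k|\le1$ or $|k|\ge n-1$. An
eigenvector of $\sR$ is determined by its restriction to $D_1$, so the labels
$0,\pm1$ account for at most six dimensions. Hence $\dim\sP\cN\ge6N-6$, and
Lemma~\ref{lem:select} applies.
\end{proof}

\begin{proposition}\label{prop:exact}
For all $N\ge2$ and $\ell\ge1$, some smooth cluster of $N$ inclusions has a pole
of order exactly $\ell$.
\end{proposition}

\begin{proof}
Take $q=2$ and $n=\ell+1$ in \eqref{eq:rings}, and let $0<t<\eps$ be small.
Choose $t\le h\le\eps$ with
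\[
 h=\eps\ \text{ where }\dist(\vartheta,\tfrac{2\pi}n\mathbb Z)\le\eps,\qquad
 h=t\ \text{ where }\dist(\vartheta,\tfrac{2\pi}n\mathbb Z)\ge2\eps .
\]
Add $N-2$ balls of radius $t$, centered at fixed distinct points of the axis.
The cluster is invariant under the rotation $\sR$ by $\pi/n$. The projection
$\sP$ onto $\ker(\sR+I)$ corresponds to the label $k=n$. It therefore
annihilates the polynomial fields of degree less than $n-1=\ell$.

Fix a smooth real field $\phi$ that equals $e_3\times x$ and $-e_3\times x$ on
the two rings obtained with $h\equiv1/8$, respectively, and vanishes near the
axis. Its restriction to $D$ lies in $\sP\cN$. Let
\[
 Q=\frac1n\nabla\im(x_1+\ii x_2)^n
 =\varrho^{n-1}(\sin n\vartheta\;e_\varrho+\cos n\vartheta\;e_\vartheta),
\]
which is homogeneous of degree $\ell$. The thick parts of the rings lie within
distance $C\eps$ of the $2n$ points $y_k$ with cylindrical coordinates
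$(1,k\pi/n,\frac12)$. At these points,
\begin{equation}\label{eq:match}
 Q(y_k)=(-1)^ke_\vartheta=\phi(y_k).
\end{equation}
Constants below are independent of $\eps$ and $t$.

The set $D_1$ has volume at least $c\eps^3$, and $|\phi|\ge1/4$ on it. The
inequalities of Korn and Sobolev in $\R^3$ give
\begin{equation}\label{eq:low}
 [\phi,\phi]\ge c\norm\phi_{L^6(D)}^2\ge c'\eps .
\end{equation}

We next construct an extension of $(Q-\phi)|_D$ with smaller energy. Let
$\chi_1$ equal $1$ on the balls $B(y_k,C\eps)$ and vanish outside their doubles,
with $0\le\chi_1\le1$ and $|\nabla\chi_1|\le C/\eps$. By \eqref{eq:match},
\[
 \norm{\nabla(\chi_1(Q-\phi))}_{L^2}^2\le C\eps^3 .
\]
Let $\Gamma$ be the union of the two core curves and the centers of the added
balls. Let $\chi_2$ equal $1$ where $\dist(x,\Gamma)\le t$, vanish where
$\dist(x,\Gamma)\ge\sqrt t$, and be affine in $\log\dist(x,\Gamma)$ in between.
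Since $\Gamma$ has codimension at least two,
$\norm{\chi_2}_{H^1}^2\le C/|\log t|$.

At every point of $D$, either $\chi_1=1$ or $\chi_2=1$. Hence
$(\chi_1+(1-\chi_1)\chi_2)(Q-\phi)$ extends $(Q-\phi)|_D$, and
\[
 [Q-\phi,Q-\phi]\le C\eps^3+\frac C{\eps^2|\log t|}.
\]
Choose $\eps$ small and then $t$ small. By \eqref{eq:low},
$[Q-\phi,Q-\phi]<[\phi,\phi]$. The Cauchy--Schwarz inequality now gives
\[
 [\phi,Q]=[\phi,\phi]+[\phi,Q-\phi]>0 ,
\]
and Lemma~\ref{lem:select} completes the proof.
\end{proof}

Every cluster has a pole of order $0$ by part (iv). Propositions~\ref{prop:many}
and~\ref{prop:exact} therefore prove Theorem~\ref{thm:main}(v).

\section{Concluding Remarks and Scope}

On bounded frequency intervals, the positions of the resonances determine the
size of the limiting resolvent, for every contrast and every placement. For a
fixed cluster this size is given by \eqref{eq:explicit}, and the subwavelength
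peaks grow like a power of $\delta^{-1}$. The exponent admits no bound in terms
of $N$ once $N\ge2$, and all but six of the poles can be made arbitrarily dark.

Three limitations remain. The constants depend on $\omega_*$, so no uniformity
at high frequency is asserted. The expansions in parts (ii) and (iii) concern a
fixed cluster; the statements that are uniform as the gaps close are
\eqref{eq:law} and Corollary~\ref{cor:gap}. Finally, we have not determined
which complete lists $(\ell_1,\dots,\ell_{6N})$ occur, or whether the bound
$3(\ell+1)^2$ is attained for $\ell\ge1$.

\end{document}
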